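\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, mathrsfs, enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{\mathit{in}}}
\newcommand{\Uin}{U_{\mathit{in}}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the zero noise limit]{A short proof of the zero noise limit for scalar conservation laws}
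\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fjordholm and Ørke showed that a mean-field perturbation by transport noise selects the entropy solution of a one-dimensional scalar conservation law with uniformly convex flux. We give a short proof of their theorem. One application of Itô's formula shows that the spatial primitive of the random solution has variance $O(\eps^2)$ at every point, where $\eps$ is the noise strength. The solution therefore stays close to its mean, which is the classical viscous approximation. The proof does not involve the limiting particle paths, and it needs neither convexity of the flux nor bounded variation of the data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noise as a selection principle}

A differential equation with many solutions may have only one after it is perturbed by noise. One can then ask which of the original solutions is recovered when the noise is turned off. This question was studied by Bafico and Baldi~\cite{BB} for ordinary differential equations and by Attanasio and Flandoli~\cite{AF} for linear transport equations; see \cite{FGP,Fla} for background.

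Our subject is the scalar conservation law
\begin{equation}\label{eq:cl}
\begin{cases}
\partial_t u+\partial_x f(u)=0 & \text{in } \R\times(0,T),\\
u|_{t=0}=\uin & \text{on } \R.
\end{cases}
\end{equation}
It has many weak solutions in general, but exactly one entropy solution~\cite{Kru}. Transport noise alone cannot tell them apart, because it only translates each of them by a Brownian motion \cite[Section~5.1]{Fla}. Fjordholm and Ørke~\cite{FO} found a perturbation that does. They write the flux as a velocity times a density, and evaluate the velocity at the expectation of the solution.

\subsection{Overview and main results}

Let $W$ be a Brownian motion on a filtered probability space $(\Omega,\F,(\F_t),\mathbb P)$ satisfying the usual conditions. Put $a(v)\coloneqq (f(v)-f(0))/v$, with $a(0)\coloneqq f'(0)$. For $\eps>0$, the model of~\cite{FO} is
\begin{equation}\label{eq:spde}
\begin{cases}
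du^\eps+\partial_x\bigl(a(m^\eps)u^\eps\bigr)\,dt+\eps\,\partial_xu^\eps\circ dW_t=0 & \text{in } \R\times(0,T),\\
m^\eps=\E[u^\eps],\\
u^\eps|_{t=0}=\uin & \text{on }\R.
\end{cases}
\end{equation}
Associated with it are the viscous conservation law
\begin{equation}\label{eq:visc}
\partial_tm^\eps+\partial_xf(m^\eps)=\tfrac{\eps^2}{2}\partial_x^2m^\eps,\qquad m^\eps|_{t=0}=\uin,
\end{equation}
and the stochastic characteristics
\begin{equation}\label{eq:sde}
dX^\eps_t=a\bigl(m^\eps(X^\eps_t,t)\bigr)\,dt+\eps\,dW_t,\qquad X^\eps_0=x.
\end{equation}
We write $\pair{v}{\vartheta}\coloneqq\int_\R v\vartheta\,dx$, and use the notion of weak solution from~\cite{FO}, recalled in Definition~\ref{def:spde}. Our first theorem constructs the solution and bounds its fluctuations. Part (i) is a special case of \cite[Theorem~1.1]{FO}, and we prove it to keep the paper self-contained. Part (ii) is what shortens the passage to the limit.

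\begin{theorem}\label{thm:wp}
Let $f\in C^2(\R)$, $\uin\in L^\infty(\R)$ and $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item Problem~\eqref{eq:spde} has exactly one weak solution $u^\eps$. Its mean $m^\eps$ is the bounded weak solution of~\eqref{eq:visc}, and $u^\eps_t$ is the pushforward $(X_t^\eps)_\#\uin$ along the flow of~\eqref{eq:sde}.
\item For all $t\in[0,T]$ and $\vartheta\in C^1_c(\R)$,
\begin{equation}\label{eq:variance}
\E\bigl[\pair{u^\eps_t-m^\eps(t)}{\vartheta}^2\bigr]\leq\eps^2t\,\norm{\uin}_{L^\infty}^2\norm{\vartheta'}_{L^1}^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The main result is the zero-noise limit.

\begin{theorem}\label{thm:main}
Let $f\in C^2(\R)$ and $\uin\in L^1\cap L^\infty(\R)$. Let $u^\eps$ be the weak solution of~\eqref{eq:spde} and $u$ the entropy solution of~\eqref{eq:cl}. Then for every $\vartheta\in C_b(\R)$ and every $p\in[1,\infty)$,
\begin{equation}\label{eq:main}
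\lim_{\eps\to0}\E\biggl[\sup_{t\in[0,T]}\biggl|\int_\R\vartheta(x)\bigl(u^\eps_t(x)-u(x,t)\bigr)\,dx\biggr|^p\biggr]=0.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.2]{FO} without its two further hypotheses, $\inf f''>0$ and $\uin\in BV_\loc(\R)$. For compactly supported $\vartheta$ the integrability of $\uin$ can be dropped as well (Remark~\ref{rem:bounded}). Nonconvex fluxes and non-integrable data are both listed as open in \cite[Section~6]{FO}. The well-posedness theorem of~\cite{FO} also covers several dimensions and $C^{1,\alpha}$ fluxes. Those cases play no role in the zero-noise theorem, and we do not revisit them.

\subsection{Motivation and connection to earlier work}

The only earlier proof known to us is that of~\cite{FO}. It shows that $X^\eps$ converges to the Filippov flow of the discontinuous velocity $a(u)$, and it has three ingredients. The first is the theorem of Fjordholm, Mæhlen and Ørke~\cite{FMO} that this flow is unique and pushes $\uin$ forward to $u$. The second is a compactness theorem for small-noise SDEs, which identifies limit points as Filippov solutions \cite[Theorem~4.1]{FO}. The third is Oleinik's one-sided Lipschitz estimate, which is used to verify the hypothesis of that theorem and is the reason for assuming convexity. The solution $u^\eps$ itself is built from the theory of stochastic flows with Hölder drift~\cite{Ork}.

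We use none of these results. Instead we compare $u^\eps$ with $m^\eps$ at fixed $\eps$, after integrating both in $x$. A suitable primitive $U^\eps$ of $u^\eps$ is constant along the characteristics~\eqref{eq:sde}. A suitable primitive $M^\eps$ of $m^\eps$ solves
\[
\partial_tM^\eps+a(m^\eps)\,\partial_xM^\eps=\tfrac{\eps^2}{2}\partial_x^2M^\eps ,
\]
so it is a martingale along the same characteristics, run backward in time. Hence $U^\eps(x,t)-M^\eps(x,t)$ is a stochastic integral with integrand $\eps\,\partial_xM^\eps=\eps m^\eps$, and the maximum principle bounds this integrand by $\eps\norm{\uin}_{L^\infty}$. This gives~\eqref{eq:variance}. What remains is the classical vanishing viscosity limit $m^\eps\to u$. That limit is also an input in~\cite{FO}, and its weak form is contained in~\eqref{eq:main}, as one sees by taking expectations.

The two devices in this argument are known. The backward martingale is the one behind the Feynman--Kac formula, and the resulting expression for the variance is the local fluctuation--dissipation relation of Drivas and Eyink \cite[Section~2]{DE}. For the Burgers velocity itself, the backward martingale appears in the work of Constantin and Iyer~\cite{CI} and of Eyink and Drivas~\cite{ED}; there the backward paths can remain random in the inviscid limit. Passing to a primitive is standard for one-dimensional continuity equations, see Bouchut and James~\cite{BJ}, and Keimer and Pflug~\cite{KP} recently used it for nonlocal approximations of~\eqref{eq:cl}. Our contribution is to apply the variance identity to the primitive, whose gradient is bounded uniformly in $\eps$.

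\begin{example}
If $\uin\equiv k$ is constant, then $U^\eps-M^\eps=-\eps kW_t$, so fluctuations of order $\eps$ do occur.

For Burgers' equation with $\uin(x)=-\operatorname{sgn}x$, the primitive $M^\eps(x,t)$ tends to $-|x|-t/2$ locally uniformly, whereas $U^\eps(\cdot,t)$ vanishes at the random point $X^\eps_t(0)$. Thus $U^\eps-M^\eps$ is small at each fixed point, but its supremum over $x$ is not. This reflects the accumulation of mass at shocks described in \cite[Example~1.3]{FO}, and it is the reason we prescribe the \emph{end} point of the characteristic.
\end{example}

\section{Preliminaries}\label{sec:prelim}

This section contains standard material only. Throughout, $f\in C^2(\R)$ and $\uin\in L^\infty(\R)$. Adding a constant to $f$ changes none of the equations, so we assume $f(0)=0$. Then $f(v)=a(v)v$, and $a(v)=\int_0^1f'(\theta v)\,d\theta$ is $C^1$. We set
\[
K\coloneqq\norm{\uin}_{L^\infty},\qquad A\coloneqq\max_{|v|\leq K}|f'(v)|,\qquad \Uin(x)\coloneqq\int_0^x\uin\,dy,\qquad W^*\coloneqq\sup_{t\in[0,T]}|W_t|.
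\]
Note that $|a|\leq A$ on $[-K,K]$.

\subsection{Scalar conservation laws and vanishing viscosity}

A bounded function $m$ is a \emph{weak solution} of~\eqref{eq:visc} if, for all $\vartheta\in C_c^\infty(\R)$ and almost all $t$,
\begin{equation}\label{eq:visc-weak}
\pair{m(t)}{\vartheta}=\pair{\uin}{\vartheta}+\int_0^t\pair{f(m(r))}{\vartheta'}+\tfrac{\eps^2}{2}\pair{m(r)}{\vartheta''}\,dr .
\end{equation}
The following textbook theorem is all that we quote about conservation laws; see \cite{Kru}, \cite[Chapter~6]{Daf} and \cite[Appendix~B]{HR}.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each $\eps>0$, problem~\eqref{eq:visc} has a unique bounded weak solution $m^\eps$. It satisfies $|m^\eps|\leq K$ and Duhamel's formula~\eqref{eq:duhamel}.
\item As $\eps\to0$, $m^\eps$ converges to the entropy solution $u$ of~\eqref{eq:cl} in $C([0,T];L^1_\loc(\R))$. If $\uin\in L^1(\R)$, the convergence holds in $C([0,T];L^1(\R))$.
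\end{enumerate}
\end{theorem}

We also need the usual parabolic smoothing estimate, whose proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:gradient}
The functions $m^\eps$ and $\partial_xm^\eps$ are continuous on $\R\times(0,T]$, and $|\partial_xm^\eps(x,t)|\leq C_\eps t^{-1/2}$ for some constant $C_\eps$.
\end{lemma}

\subsection{Stochastic flows}\label{sec:flows}

Fix $\eps>0$, and let $b$ be a deterministic function such that
\begin{equation}\label{eq:drift}
b,\ \partial_xb\in C(\R\times(0,T]),\qquad |b|\leq A,\qquad |\partial_xb(x,t)|\leq Ct^{-1/2}.
\end{equation}
Consider the equation
\begin{equation}\label{eq:flow}
X_t(x)=x+\int_0^tb(X_r(x),r)\,dr+\eps W_t .
\end{equation}
For each path of $W$, this is the ODE $\dot Z_t=c(Z_t,t)$ for $Z_t\coloneqq X_t-\eps W_t$, where $c(z,t)\coloneqq b(z+\eps W_t,t)$. Since $t^{-1/2}$ is integrable, Picard iteration solves the ODE uniquely, forward and backward from any point of $\R\times[0,T]$, and shows that $X$ is adapted. By Gronwall's inequality, $X_t$ is an increasing bijection of $\R$, and both $X_t$ and $X_t^{-1}$ are Lipschitz with the deterministic constant $\Lambda\coloneqq e^{2C\sqrt T}$. From~\eqref{eq:flow} we read off
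\begin{equation}\label{eq:displacement}
|X_t(x)-x|\leq AT+\eps W^*,\qquad |X_t(x)-X_s(x)|\leq A|t-s|+2\eps W^* .
\end{equation}
The pushforward $u_t=(X_t)_\#\uin$ is defined by
\begin{equation}\label{eq:push}
\pair{u_t}{\vartheta}=\int_\R\vartheta(X_t(x))\,\uin(x)\,dx .
\end{equation}
A change of variables gives
\begin{equation}\label{eq:push-primitive}
u_t=\partial_x\bigl(\Uin\circ X_t^{-1}\bigr),\qquad |u_t|\leq\Lambda K .
\end{equation}

\subsection{Linear stochastic continuity equations}

For a bounded measurable function $b$, consider
\begin{equation}\label{eq:linear}
du+\partial_x(bu)\,dt+\eps\,\partial_xu\circ dW_t=0,\qquad u|_{t=0}=\uin .
\end{equation}

\begin{definition}\label{def:linear}
A random field $u$, almost surely in $L^\infty(\R\times(0,T))$, is a \emph{weak solution} of~\eqref{eq:linear} if for every $\vartheta\in C_c^\infty(\R)$ the process $\pair{u_t}{\vartheta}$ has a continuous adapted version, and
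\begin{equation}\label{eq:linear-weak}
\pair{u_t}{\vartheta}=\pair{\uin}{\vartheta}+\int_0^t\bigl\langle u_r,\,b\vartheta'+\tfrac{\eps^2}{2}\vartheta''\bigr\rangle\,dr+\eps\int_0^t\pair{u_r}{\vartheta'}\,dW_r .
\end{equation}
\end{definition}

This is the Itô form of the Stratonovich equation, since the covariation of $\pair{u}{\vartheta'}$ and $W$ is $\eps\int_0^t\pair{u_r}{\vartheta''}\,dr$. Using a countable dense set of test functions, we always choose the version of $u$ for which $t\mapsto u_t$ is almost surely weak-$*$ continuous in $L^\infty(\R)$.

\begin{proposition}[Method of characteristics]\label{prop:linear}
If $b$ satisfies~\eqref{eq:drift}, then the pushforward~\eqref{eq:push} is the unique weak solution of~\eqref{eq:linear}.
\end{proposition}

\begin{proof}
To see that the pushforward satisfies~\eqref{eq:linear-weak}, apply Itô's formula to $\vartheta(X_t(x))$ and integrate against $\uin(x)\,dx$. The stochastic Fubini theorem applies: until $|W|$ reaches any given level, the integrands are bounded and vanish for $x$ outside a bounded set.

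Now let $u$ be any weak solution. We first remove the noise by the Itô--Wentzell shift. Put $D\coloneqq\partial_x+\partial_y$. If $\chi(x,y)=\phi(x)\psi(y)$ with $\phi,\psi\in C_c^\infty(\R)$, then~\eqref{eq:linear-weak} and Itô's product rule give
\[
d\pair{u_t}{\chi}=\bigl\langle u_t,\,b\,\partial_x\chi+\tfrac{\eps^2}{2}D^2\chi\bigr\rangle\,dt+\eps\pair{u_t}{D\chi}\,dW_t ,
\]
where $\chi$ and its derivatives are evaluated at $y=\eps W_t$. Since $u$ is almost surely bounded, this extends by linearity and $C^2$-approximation to all $\chi\in C_c^\infty(\R^2)$. By stopping $W$, it extends to $\chi(x,y)=\vartheta(x-y)$, for which $D\chi=0$. Therefore $v_t(z)\coloneqq u_t(z+\eps W_t)$ satisfies
\begin{equation}\label{eq:shifted}
\pair{v_t}{\vartheta}=\pair{\uin}{\vartheta}+\int_0^t\pair{v_r}{c\,\vartheta'}\,dr
\end{equation}
for all $t$ and all $\vartheta\in C_c^\infty(\R)$, outside a single null set.

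Fix a sample point outside this set, and let $\Phi(z,t)\coloneqq\Uin(z)-\int_0^t(cv)(z,r)\,dr$. Then $\partial_t\Phi=-cv$, and~\eqref{eq:shifted} says that $\partial_z\Phi=v$. So $\Phi$ has a Lipschitz representative, with $\Phi(\cdot,0)=\Uin$ and $\partial_t\Phi+c\,\partial_z\Phi=0$ almost everywhere. The map $(z,t)\mapsto(Z_t(z),t)$ is bi-Lipschitz, so the chain rule holds almost everywhere, and the Lipschitz function $\Phi(Z_t(z),t)$ is independent of $t$. Hence $\Phi(\cdot,t)=\Uin\circ Z_t^{-1}$. Differentiating and undoing the shift, we obtain~\eqref{eq:push-primitive}.
\end{proof}

\section{The stochastic mean-field conservation law}\label{sec:spde}

In this section we prove Theorem~\ref{thm:wp}. We keep $\eps>0$ fixed and drop it as a superscript.

\begin{definition}[{\cite[Definition~3.1]{FO}}]\label{def:spde}
A random field $u$ is a \emph{weak solution} of~\eqref{eq:spde} if $\E\int_0^T\norm{u_t}_{L^1(I)}^2\,dt<\infty$ for every bounded interval $I$, the mean $\E[u]$ lies in $L^\infty(\R\times(0,T))$, and $u$ is a weak solution of~\eqref{eq:linear} with $b=a(\E[u])$.
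\end{definition}

\subsection{The mean field and its primitive}

Let $m$ be the bounded weak solution of~\eqref{eq:visc}. By Lemma~\ref{lem:gradient}, the drift $b\coloneqq a(m)$ satisfies~\eqref{eq:drift}. Let $X$ be its flow, and define
\begin{equation}\label{eq:primitives}
\begin{aligned}
U(x,t)&\coloneqq\Uin\bigl(X_t^{-1}(x)\bigr),\\
M(x,t)&\coloneqq\Uin(x)+\int_0^t\Bigl(\tfrac{\eps^2}{2}\partial_xm-f(m)\Bigr)(x,r)\,dr .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:gradient} again, $M$ is continuous on $\R\times[0,T]$, and~\eqref{eq:visc-weak} says that $\partial_xM=m$. Thus $M$ is $C^2$ in $x$ and $C^1$ in $t$ for $t>0$. Since $f(m)=bm$, we have
\begin{equation}\label{eq:M}
\partial_tM+b\,\partial_xM=\tfrac{\eps^2}{2}\partial_x^2M,\qquad M(\cdot,0)=\Uin .
\end{equation}
The next lemma is the key step of the paper.

\begin{lemma}\label{lem:key}
For every $x\in\R$ and $t\in[0,T]$,
\[
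\E\bigl[U(x,t)\bigr]=M(x,t),\qquad \E\bigl[(U(x,t)-M(x,t))^2\bigr]\leq\eps^2tK^2 .
\]
\end{lemma}

\begin{proof}
The case $t=0$ is trivial, so let $t>0$. Follow the characteristic through $(x,t)$ backward by setting
\[
Y_s\coloneqq X_{t-s}\bigl(X_t^{-1}(x)\bigr),\qquad B_s\coloneqq W_{t-s}-W_t\qquad(0\leq s\leq t).
\]
Then $B$ is a Brownian motion, and~\eqref{eq:flow} gives
\[
Y_s=x-\int_0^sb(Y_r,t-r)\,dr+\eps B_s .
\]
The unique solution of this equation is the limit of its Picard iterates, so $Y$ is adapted to the filtration generated by $B$. For $s<t$, Itô's formula yields
\[
d\bigl[M(Y_s,t-s)\bigr]=\Bigl(-\partial_tM-b\,\partial_xM+\tfrac{\eps^2}{2}\partial_x^2M\Bigr)(Y_s,t-s)\,ds+\eps\,m(Y_s,t-s)\,dB_s ,
\]
and the $ds$ term vanishes by~\eqref{eq:M}. As $s\uparrow t$, we have $M(Y_s,t-s)\to\Uin(Y_t)=U(x,t)$. Hence
\begin{equation}\label{eq:key}
U(x,t)-M(x,t)=\eps\int_0^tm(Y_s,t-s)\,dB_s .
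\end{equation}
Since $|m|\leq K$, the right-hand side has mean zero and, by the Itô isometry, second moment at most $\eps^2tK^2$.
\end{proof}

\subsection{Existence, uniqueness and variance of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $u_t\coloneqq(X_t)_\#\uin=\partial_xU(\cdot,t)$. For $\vartheta\in C^1_c(\R)$, an integration by parts gives
\[
\pair{u_t-m(t)}{\vartheta}=-\int_\R\vartheta'(x)\bigl(U(x,t)-M(x,t)\bigr)\,dx .
\]
By Lemma~\ref{lem:key} and Minkowski's inequality, the right-hand side has mean zero and $L^2(\Omega)$-norm at most $\eps\sqrt t\,K\norm{\vartheta'}_{L^1}$. This proves both $\E[u]=m$ and~\eqref{eq:variance}. By Proposition~\ref{prop:linear}, $u$ solves~\eqref{eq:linear} with drift $a(m)=a(\E[u])$. As $|u|\leq\Lambda K$, it is a weak solution of~\eqref{eq:spde}.

Let $\tilde u$ be another weak solution, and take expectations in~\eqref{eq:linear-weak}. By the integrability condition in Definition~\ref{def:spde}, Fubini's theorem applies and the stochastic integral has mean zero. We find that $\E[\tilde u]$ is a bounded function satisfying~\eqref{eq:visc-weak}, so $\E[\tilde u]=m$ by Theorem~\ref{thm:classical}(i). Thus $\tilde u$ solves~\eqref{eq:linear} with drift $a(m)$, and $\tilde u=u$ by Proposition~\ref{prop:linear}.
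\end{proof}

\section{Zero-noise limit of the SPDE}\label{sec:limit}

It remains to make~\eqref{eq:variance} uniform in time and to admit all bounded continuous test functions. Both steps rest on the displacement bounds~\eqref{eq:displacement}. We assume $\eps\leq1$, and write
\[
N^\eps(\vartheta)\coloneqq\E\Bigl[\sup_{t\in[0,T]}\bigl|\pair{u_t^\eps-m^\eps(t)}{\vartheta}\bigr|\Bigr].
\]

\begin{proposition}\label{prop:concentration}
Let $\uin\in L^1\cap L^\infty(\R)$. As $\eps\to0$, we have $N^\eps(\vartheta)=O(\eps^{2/3})$ for every $\vartheta\in C^1_c(\R)$, and $N^\eps(\vartheta)\to0$ for every $\vartheta\in C_b(\R)$.
\end{proposition}

\begin{proof}
Since $\norm{u_t^\eps}_{L^1}=\norm{\uin}_{L^1}$, formula~\eqref{eq:push} and the identity $\pair{m^\eps(t)}{\vartheta}=\E\pair{u^\eps_t}{\vartheta}$ hold for all $\vartheta\in C_b(\R)$.

Let first $\vartheta\in C^1_c(\R)$, and put $t_j\coloneqq jT/n$ for $j=1,\dots,n$. If $|t-t_j|\leq T/n$, then~\eqref{eq:push} and~\eqref{eq:displacement} give
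\[
\bigl|\pair{u^\eps_t-u^\eps_{t_j}}{\vartheta}\bigr|\leq\eta\coloneqq\norm{\vartheta'}_{L^\infty}\norm{\uin}_{L^1}\bigl(AT/n+2\eps W^*\bigr).
\]
The corresponding increment of $m^\eps$ is then at most $\E[\eta]$. Using~\eqref{eq:variance} at the times $t_j$, we get
\[
N^\eps(\vartheta)\leq2\,\E[\eta]+\biggl(\sum_{j=1}^n\E\bigl[\pair{u^\eps_{t_j}-m^\eps(t_j)}{\vartheta}^2\bigr]\biggr)^{1/2}\leq C\Bigl(\frac1n+\eps\sqrt n\Bigr),
\]
with $C$ independent of $\eps$ and $n$. The first claim follows by choosing $n=\lceil\eps^{-2/3}\rceil$.

Now let $\vartheta\in C_b(\R)$, and choose a uniformly bounded sequence $\vartheta_k\in C^1_c(\R)$ that converges to $\vartheta$ locally uniformly. With $\rho\coloneqq AT+W^*$, the same two formulas give
\[
\sup_{t\in[0,T]}\bigl|\pair{u^\eps_t}{\vartheta-\vartheta_k}\bigr|\leq\delta_k\coloneqq\int_\R\sup_{|y-x|\leq\rho}|\vartheta(y)-\vartheta_k(y)|\,|\uin(x)|\,dx .
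\]
Consequently $N^\eps(\vartheta)\leq N^\eps(\vartheta_k)+2\,\E[\delta_k]$. Here $\delta_k$ does not depend on $\eps$, and $\E[\delta_k]\to0$ by dominated convergence. Let $\eps\to0$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $S^\eps\coloneqq\sup_{t\in[0,T]}|\pair{u^\eps_t-u(t)}{\vartheta}|$. By Proposition~\ref{prop:concentration} and Theorem~\ref{thm:classical}(ii),
\[
\E[S^\eps]\leq N^\eps(\vartheta)+\norm{\vartheta}_{L^\infty}\sup_{t\in[0,T]}\norm{m^\eps(t)-u(t)}_{L^1}\longrightarrow0 .
\]
Moreover, $S^\eps$ is at most the constant $\norm{\vartheta}_{L^\infty}\bigl(\norm{\uin}_{L^1}+\sup_t\norm{u(t)}_{L^1}\bigr)$. Hence $\E[(S^\eps)^p]\to0$ for every $p\in[1,\infty)$.
\end{proof}

\begin{remark}\label{rem:bounded}
If $\uin$ is merely bounded, then~\eqref{eq:main} holds for all $\vartheta\in C_c(\R)$. Indeed, take $\vartheta$ and all $\vartheta_k$ to be supported in $[-R,R]$. Only points with $|x|\leq R+\rho$ contribute to~\eqref{eq:push}, so in $\eta$ and $\delta_k$ we may replace $\uin$ by its restriction to this interval. The $L^1$-norm of the restriction is at most $2K(R+\rho)$, which does not depend on $\eps$ and has finite moments of all orders. The proof of Proposition~\ref{prop:concentration} therefore goes through, and the local convergence in Theorem~\ref{thm:classical}(ii) gives $\E[S^\eps]\to0$. Finally, the bound $S^\eps\leq2K\norm{\vartheta}_{L^\infty}(2R+\rho)$ upgrades this to every $p\in[1,\infty)$.
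\end{remark}

\section{Conclusions and future work}

In one dimension, the zero-noise limit of~\eqref{eq:spde} splits into the deterministic vanishing viscosity limit and a concentration estimate that follows from the single identity~\eqref{eq:key}. The concentration estimate does not depend on the shape of the flux, and the entropy condition enters only through the mean. The argument does not address the convergence of the characteristics $X^\eps$, which is proved for uniformly convex fluxes in \cite[Proposition~5.2]{FO}. It is also specific to one dimension, since in higher dimensions a density is no longer the derivative of a transported scalar. We do not know whether Theorem~\ref{thm:main} holds there.

\appendix

\section{Heat kernel estimates}\label{app}

Let $G_t$ be the centered Gaussian density with variance $\eps^2t$. Then $\norm{G_t'}_{L^1}=\kappa t^{-1/2}$ with $\kappa\coloneqq\sqrt{2/\pi}/\eps$, and Duhamel's formula for $m=m^\eps$ reads
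\begin{equation}\label{eq:duhamel}
m(t)=G_t*\uin-\int_0^tG'_{t-s}*f(m(s))\,ds .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
If $\norm{g(s)}_{L^\infty}\leq Cs^{-1/2}$, then $\int_0^tG'_{t-s}*g(s)\,ds$ is continuous on $\R\times(0,T]$. Indeed, the integral over $(0,t-\delta)$ is continuous by dominated convergence, and the remainder is $O(\sqrt\delta)$ locally uniformly in $t>0$. In particular, \eqref{eq:duhamel} defines a continuous representative of $m$.

For $h\neq0$, let $q(t)\coloneqq\norm{m(\cdot+h,t)-m(\cdot,t)}_{L^\infty}/|h|$. This function is bounded, and~\eqref{eq:duhamel} gives
\[
q(t)\leq\kappa Kt^{-1/2}+\kappa A\int_0^t(t-s)^{-1/2}q(s)\,ds .
\]
Choose $\tau\in(0,T]$ with $\pi\kappa A\sqrt\tau\leq\frac12$, and let $Q\coloneqq\sup_{0<t\leq\tau}\sqrt t\,q(t)$. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$, we get $Q\leq\kappa K+Q/2$, that is, $Q\leq2\kappa K$. For $t>\tau$ we apply this bound to the solution started from $m(t-\tau)$, which is again bounded by $K$. Altogether, $|\partial_xm(x,t)|\leq2\kappa K\min(t,\tau)^{-1/2}$. We may now differentiate~\eqref{eq:duhamel} to obtain
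\[
\partial_xm(t)=G_t'*\uin-\int_0^tG'_{t-s}*\partial_xf(m(s))\,ds ,
\]
which is continuous on $\R\times(0,T]$ by the first paragraph.
\end{proof}

\end{document}
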